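\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\ft{{\mathfrak t}}
\def\fs{{\mathfrak s}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\ini{\operatorname{in}}
\def\Trop{\operatorname{Trop}}
\def\conv{\operatorname{conv}}

\begin{document}
\title{Irreducible components of exponential analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of exponential sums in $\C^n$ defines an analytic set and also an algebraic subvariety of a torus, its model. For real frequencies we prove, in arbitrary codimension, that the two have the same irreducible components once the torus is replaced by a finite cover. We assume positive dimension and a nondegeneracy condition, and we allow arbitrary singularities. It follows that, for frequencies in general position and arbitrary coefficients, every irreducible component of positive dimension is again defined by exponential sums. We also obtain a Bertini theorem for irrational windings of a torus, and Ritt's theorem on algebraic functions for such analytic sets.
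\end{abstract}
\maketitle

\section{Exponential sums, models and components}\label{s1}

Fix a finitely generated subgroup $G\subset{\R^n}^*$ that spans ${\R^n}^*$. An \emph{exponential sum} (ES) with frequencies in $G$ is a function $\sum c_\lambda e^{\langle z,\lambda\rangle}$ on $\C^n$, where $c_\lambda\in\C$ and $\lambda$ runs over a finite subset of $G$. These functions form a ring $E_G$. An \emph{exponential analytic set} (EAS) is the solution set of finitely many equations $f=0$, where each $f$ is an ES. All frequencies in this paper are real, which is the quasialgebraic case of \cite{K20}.

Kazarnovskii \cite{K97,K20} treats an EAS as an analogue of an algebraic variety. He defines its dimension and its class in the ring of conditions through an algebraic model. We ask whether the model also determines how the analytic set splits into irreducible pieces. In dimension zero it does not: the model of $2\pi i\Z\subset\C$ is a single point. We show that in positive dimension it does, under a condition that is automatic for frequencies in general position.

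Entire divisors of a single ES were studied by A.~L.~Ronkin \cite{AR78,AR80}. Our concern is higher codimension, where a component has no defining function to which the theory of entire functions could be applied. For algebraic subtori in place of irrational windings, irreducibility is the subject of the toric Bertini theorems \cite{Za,FMZ,GHM}. Connectedness of integral leaves of closed $1$-forms is studied in \cite{Si,Kat,RG,Ro}, and our passage from local to global connectedness is modelled on Simpson's \cite{Si}. Here we need irreducibility of every leaf, including the singular ones. Existence of solutions is known from \cite{Zi,Ga}.

Let $N=\operatorname{rank}G$ and $c=N-n$. We use the following notation.
\begin{itemize}
\item $\T=\T_G=\operatorname{Hom}(G,\C\setminus0)$, and $\ft=\operatorname{Hom}(G,\C)\cong\C^N$ is its Lie algebra.
\item $\Lambda\cong2\pi i\Z^N$ is the kernel of $\exp\colon\ft\to\T$.
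\item $L\subset\ft$ is the image of the embedding $z\mapsto\langle z,\cdot\rangle$ of $\C^n$, and $L_\R=L\cap\R^N$.
\item $\omega_G\colon\C^n\cong L\to\T$ is the restriction of $\exp$ (the standard winding).
\item $\varphi\colon\ft\to\C^c$ is a linear map with real coefficients and kernel $L$.
\end{itemize}
The space $L$ lies in no proper rational subspace of $\ft$. By Kronecker's theorem, $\varphi(\Lambda)$ is therefore dense in $i\R^c$. Conversely, every subspace of $\C^N$ that is defined over $\R$ and lies in no proper rational subspace arises from some $G$. We call such subspaces \emph{windings}.

\begin{definition}
Let $M\subset\T$ be an irreducible subvariety of dimension $m$. It is a \emph{model} of the EAS $X=\omega_G^{-1}(M)$. The number $d=m-c$ is the \emph{algebraic dimension} of $X$. The sets $X^t=\omega_G^{-1}(t^{-1}M)$, $t\in\T$, are the \emph{toric shifts} of $X$.
\end{definition}

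\begin{definition}
$M$ is \emph{stably irreducible} if its preimage in $\T_H$ is irreducible for every group $H\subset{\R^n}^*$ containing $G$ with finite index.
\end{definition}

This is the pull-back condition of \cite{Za}. It excludes factorizations with fractional frequencies.

\begin{definition}
An irreducible analytic subset of $\C^n$ is \emph{flat} if it lies in a proper affine subspace.
\end{definition}

\begin{example}\label{exflat}
The equation $e^{z_2}(e^{z_1}-1)+e^{\sqrt2z_1}-1=0$ has a stably irreducible model. Nevertheless its solution set is reducible, because it contains the flat component $z_1=0$. So some hypothesis besides stable irreducibility is needed.
\end{example}

\section{The irreducibility theorem}\label{s2}

For $v\in\R^N$ let $\ini_vM\subset\T$ be the initial degeneration of $M$. This notion and the known results that we use are recalled in Section \ref{s7}.

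\begin{definition}
Let $d\geq1$. The variety $M$ is \emph{nondegenerate} for the winding $L$ if

(R) $\dim\omega_G^{-1}(t^{-1}\ini_vM)\leq d$ for all $t\in\T$ and all $v\in L_\R\setminus0$;

(F) no toric shift of $X$ has a flat irreducible component.
\end{definition}

Condition (R) is a version at infinity of the regularity condition for almost periodic mappings \cite{LR}.

\begin{theorem}\label{thm1}
Let $M$ be irreducible and nondegenerate, with $d\geq1$. There is a group $H\supset G$ of finite index $r$ with the following properties.

{\rm(1)} The preimage of $M$ in $\T_H$ has $r$ irreducible components $M_1,\ldots,M_r$.

{\rm(2)} The sets $X_i=\omega_H^{-1}(M_i)$ are exactly the irreducible components of the analytic set $X$. Each has dimension $d$, and $\omega_H(X_i)$ is Zariski dense in $M_i$.

{\rm(3)} Every toric shift of $X$ has exactly $r$ irreducible components, and $r=1$ if and only if $M$ is stably irreducible.
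\end{theorem}

Thus each component of $X$ has a class in the ring of conditions of \cite{K20}.

\begin{corollary}
The tropicalizations satisfy $X^{\rm trop}=r\,X_i^{\rm trop}$ for every $i$.
\end{corollary}
\begin{proof}
By \cite{K20}, we may compute $X^{\rm trop}$ in $\T_H$. The varieties $M_i$ are translates of one another, so they have the same tropical fan.
\end{proof}

For $X=\C$ the next statement goes back to Ritt \cite{Ri}.

\begin{corollary}\label{corRitt}
Let $M$ be stably irreducible and nondegenerate, with $d\geq1$. Let $f$ be a meromorphic function on the smooth locus of $X$ that is algebraic over the ring $E_G|_X$. Then $f$ is the restriction of a quotient of two elements of $E_{\frac1kG}$ for some $k\geq1$.
\end{corollary}

\section{Windings in general position}\label{s3}

We say that $L$ is \emph{transverse} to a subspace $\fs\subset\ft$ if $L\cap\fs=0$ or $L+\fs=\ft$. The following is a Bertini theorem for windings.

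\begin{theorem}\label{thm2}
Let $M\subset(\C\setminus0)^N$ be an irreducible variety that lies in no coset of a proper subtorus. There is a finite set $\mathcal S$ of rational subspaces of $\C^N$ such that $M$ is nondegenerate for every winding $L$ that is transverse to all members of $\mathcal S$ and satisfies $\dim L+\dim M>N$. If $M$ is stably irreducible, then for each such $L$ and every $u\in\C^N$ the set $(u+L)\cap\exp^{-1}M$ is irreducible.
\end{theorem}

\begin{definition}
$G$ is \emph{in general position} if any $k\leq n$ of its elements that are independent over $\Z$ are independent over $\R$.
\end{definition}

Passing to annihilators, we see that this means that $L$ is transverse to all rational subspaces. By the Cauchy--Binet formula, it suffices that the maximal minors of the $n\times N$ matrix of a basis of $G$ be linearly independent over $\Q$.

\begin{theorem}\label{thm3}
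Let $G$ be in general position, and let $Y$ be an irreducible component of positive dimension of any EAS with equations in $E_G$. Then $Y$ is cut out in its affine hull by finitely many elements of $E_{\frac1kG}$, for some $k\geq1$. In particular, $Y$ is an EAS.
\end{theorem}

\begin{example}
The curve in $\C^3$ given by
$$e^{z_3}=1+e^{z_1}+e^{z_2},\qquad e^{\sqrt2z_1+\sqrt3z_2+\sqrt5z_3}=2+e^{z_1}-e^{z_2}$$
is irreducible. Indeed, $G$ is in general position, and the model is the complement of four lines in $\C^2$. Loops around these lines generate $\Lambda$, so the model is stably irreducible.
\end{example}

We do not treat complex frequencies. Nor do we describe the non-flat components of $X$ when $M$ is degenerate.

\section{Fibres of the logarithmic model}\label{s4}

Let $V$ be a normal irreducible variety and $\nu\colon V\to\T$ a finite morphism. Assume that $M=\nu(V)$ is nondegenerate, with $d\geq1$. Put
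$$A=\{(p,u)\in V\times\ft\colon\nu(p)=\exp u\}.$$
This is a normal analytic space of dimension $m$. It is a covering of $V$ with group $\Lambda$, and the projection $u\colon A\to\ft$ is finite. We regard functions on $\ft$ as functions on $A$, and write $X_a=\varphi^{-1}(a)\subset A$ for $a\in\C^c$. All the results above will follow from the next theorem.

\begin{theorem}\label{thm4}
If $A$ is connected, then every fibre $X_a$ is nonempty and irreducible.
\end{theorem}

We begin with a standard consequence of Ax's theorem; cf.\ \cite{K97,Zi,BMZ}.

\begin{lemma}\label{lAx}
Let $Z_0\subset\T$ be an algebraic set and $Y$ an irreducible component of $(u+L)\cap\exp^{-1}Z_0$. Let $Z$ be the Zariski closure of $\exp Y$. Let $\fs$ be the Lie algebra of the smallest subtorus that has a coset containing $Z$. Then the affine hull of $Y$ is a translate of $L\cap\fs$, and
$$\dim Z=\dim Y+\dim\fs-\dim(L\cap\fs).$$
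\end{lemma}
\begin{proof}
The affine hull of $Y$ is a translate of a subspace $L_Y\subset L\cap\fs$. By [{\bf3}],
$$\dim L_Y+\dim Z\geq\dim Y+\dim\fs.$$
On the other hand, inside a translate of $\fs$ the set $Y$ is a component of the intersection of $\exp^{-1}Z$ with a translate of $L\cap\fs$. Hence $\dim Y\geq\dim Z+\dim(L\cap\fs)-\dim\fs$. Both inequalities must be equalities, and $L_Y=L\cap\fs$.
\end{proof}

Call a point of $A$ \emph{regular} if $A$ is smooth there and $\varphi$ is a submersion there.

\begin{lemma}\label{ldense}
Every irreducible component of $X_a$ has dimension $d$ and has Zariski dense image in $V$. Its non-regular points form a proper analytic subset.
\end{lemma}
\begin{proof}
The component has dimension at least $d$. Its image in $\ft$ lies in a component $Y$ of $\varphi^{-1}(a)\cap\exp^{-1}M$. Apply Lemma \ref{lAx} to $Y$. By (F) we have $L\subset\fs$, so $\fs=\ft$ and $\dim Z=\dim Y+c\geq m$. Thus $Z=M$ and $\dim Y=d$, which proves the first assertion. In particular $d\varphi$ has generic rank $c$. Its coordinates are algebraic $1$-forms on $V$, so the non-regular points are the preimage of a proper algebraic subset of $V$.
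\end{proof}

\begin{lemma}\label{lred}
It suffices to prove Theorem \ref{thm4} for $d=1$.
\end{lemma}
\begin{proof}
We use induction on $d$. Let $d\geq2$, so that $n\geq2$. There are countably many rational subspaces. We can therefore choose a real linear form $\ell$ on $\ft$ such that $L'=L\cap\ker\ell$ is a winding and contains no nonzero subspace $L\cap\fs$ with $\fs$ rational. We check that $M$ is nondegenerate for $L'$, for which the algebraic dimension is $d-1$.

Suppose that (R) fails for $L'$. By (R) for $L$, some $d$-dimensional component of a set $(u+L)\cap\exp^{-1}\ini_vM$ then lies in a translate of $L'$. This contradicts Lemma \ref{lAx} and the choice of $\ell$.

Suppose that (F) fails for $L'$. Let $Y'$ be a flat component, and take $Z$ and $\fs$ from Lemma \ref{lAx}, applied to $L'$. Then $\fs\neq\ft$ and $L'\cap\fs\neq0$, so $\dim(L\cap\fs)=\dim(L'\cap\fs)+1$. The translate of $L\cap\fs$ through $Y'$ therefore meets $\exp^{-1}Z$ in dimension at least $\dim Y'+1\geq d$. By Lemma \ref{ldense}, this intersection contains a component of a toric shift of $X$. Since $L\cap\fs\neq L$, that component is flat, contrary to (F) for $L$.

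By induction, each set $X_a\cap\{\ell=s\}$, $s\in\C$, is nonempty and irreducible of dimension $d-1$. By Lemma \ref{ldense} for $L'$, it contains smooth points of $X_a$, so it lies in exactly one component of $X_a$. On each component $Y$ of $X_a$ the function $\ell$ is nonconstant, so $\ell(Y)$ is open. If $s\in\ell(Y)$, then $Y$ contains $X_a\cap\{\ell=s\}$ for reasons of dimension. Hence the open sets $\ell(Y)$ partition $\C$, and there is only one component.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{s5}

In this section $d=1$ and $A$ is connected. We first show that $\varphi^{-1}(x+i\R^c)$ is connected for every $x\in\R^c$. We then show that a single reducible fibre would disconnect such a set.

\subsection{A projection to $\C^m$}
Let $v\in L_\R\setminus0$ lie in the relative interior of a cone $\sigma$ of $\Trop M$. By [{\bf1}], the set $\exp^{-1}\ini_vM$ is invariant under the complex span of $L_\R\cap\sigma$. So (R) implies that $L_\R\cap\Trop M$ is a finite union of rays. Choose a real linear form $\ell$ on $\ft$ that is nonzero on $L$ and on each of these rays. Put
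$$s=\ell(u),\qquad\Psi=(s,\varphi)\colon A\to\C\times\C^c=\C^m,$$
and let $A(P)=\{q\in A\colon\re\Psi(q)\in P\}$ for $P\subset\R^m$.

A point at bounded distance from two polyhedral cones is at bounded distance from their intersection. By [{\bf2}], if $\re\varphi$ is bounded on a subset of $A$, then on this subset $\re u$ stays at bounded distance from the union of the rays. If $\re s$ is also bounded, then so is $\re u$. Therefore
\begin{equation}\label{cocompact}
A(P)/\Lambda\ \text{is compact for every compact }P.
\end{equation}

By (F), $s$ is nonconstant on every component of every $X_a$. So $\Psi$ has discrete fibres and is open. Every point $q$ therefore has arbitrarily small relatively compact neighbourhoods $U$ that are connected components of sets $\Psi^{-1}(D\times B)$, where $D\subset\C$ is a disc about $s(q)$ and $B\subset\C^c$ is a ball about $\varphi(q)$. The map $\Psi\colon U\to D\times B$ is a finite branched covering. We call $U$ a \emph{box} at $q$ if $U\cap X_a$ is irreducible for all $a$ outside a proper analytic subset of $B$.

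The next argument is the one used for Nori's lemma \cite{No}.

\begin{lemma}\label{lbox}
Every point of $A$ has arbitrarily small boxes.
\end{lemma}
\begin{proof}
Take $U$ as above and put $a_0=\varphi(q)$. The points of $U$ where $\Psi$ is not a local biholomorphism form an analytic set. By Lemma \ref{ldense}, it meets $X_{a_0}$ in a discrete set. After shrinking $D$, $B$ and $U$, its image lies in $\{\Delta=0\}$, where $\Delta(s,a)$ is a reduced Weierstrass polynomial in $s$ whose roots stay in a compact part of $D$. Choose $s_1\in D$ outside that part.

Put $W=(D\times B)\setminus\{\Delta=0\}$, and let $B'\subset B$ be the set where the discriminant of $\Delta$ is nonzero. The part $W'$ of $W$ over $B'$ is a fibre bundle with the section $s=s_1$. The map $\pi_1(W')\to\pi_1(W)$ is onto, and loops in the section contract in $\{s_1\}\times B\subset W$. Hence the fundamental group of each fibre over $B'$ maps onto $\pi_1(W)$. The covering $U\cap\Psi^{-1}W\to W$ is connected, because $U$ is normal and connected. So it remains connected over each such fibre.
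\end{proof}

Let $V(q,\delta)$ be the connected component, through $q$, of the preimage under $\Psi$ of the open $\delta$-ball about $\Psi(q)$. Lemma \ref{lbox} and (\ref{cocompact}) give the following uniformity.

\smallskip
(U) \emph{For each compact $P\subset\R^m$ there are $\delta>0$ and finitely many boxes at points of $A(P)$ such that, if $\re\Psi(q)$ is within $\delta$ of $P$, then $V(q,\delta)$ is relatively compact in a $\Lambda$-translate of one of these boxes.}
\smallskip

Such a set $V(q,\delta)$ is a finite branched covering of its ball. Consequently, for a connected open set $P$, the image of a connected component of $A(P)$ is open and closed in $P+i\R^m$, and so equals $P+i\R^m$. For the same reason $s$ maps each irreducible component of $X_a$ onto $\C$. Taking $P=\R^m$ shows that all $X_a$ are nonempty.

\subsection{Connectedness of tubes}
A \emph{colouring} of a subset of $A$ is a locally constant function from it to $\{0,1\}$.

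\begin{lemma}\label{lBochner}
Let $P\subset\R^m$ be open and connected. Every colouring $\chi$ of $A(P)$ extends to $A(\conv P)$.
\end{lemma}
\begin{proof}
Extend $\nu$ to a closed embedding $V\subset\T\times\C^k$, so that $A\subset\ft\times\C^k=\C^{N+k}$. Choose $N+k-m$ regular functions on $\T\times\C^k$ that vanish on $V$ and have independent differentials at its generic point. Their pull-backs to $\C^{N+k}$, together with $\Psi$, form an entire map $\Xi\colon\C^{N+k}\to\C^{N+k}$. Put
$$K(q,q')=\det\int_0^1\Xi'\bigl(q+\tau(q'-q)\bigr)\,d\tau,\qquad J(q)=K(q,q).$$
The matrix under the determinant takes $q'-q$ to $\Xi(q')-\Xi(q)$. So $K(q,q')=0$ for distinct points $q,q'\in A$ in one fibre of $\Psi$. The Jacobian $J$ does not vanish identically on any open subset of $A$. Where $J\neq0$, the map $\Psi|_A$ is a local biholomorphism.

Let $Q(u)=\sum u_j^2$. For $q\in\C^{N+k}$ and $b\in P+i\R^m$ define
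$$h(q,b)=\sum_{q'\in A,\ \Psi(q')=b}\chi(q')\,K(q,q')\,e^{Q(u(q')-u(q))},$$
where points are counted with multiplicity. Let $(q,b)$ range over a compact set. By (\ref{cocompact}), $\re u(q')$ and the last $k$ coordinates of $q'$ stay bounded. Hence $K$ is bounded, and the last factor is $O(e^{-|\im u(q')|^2/2})$. By (U), the number of terms with $|\im u(q')|\leq\rho$ is $O(\rho^N)$. Locally $h$ is thus a uniformly convergent sum of traces under finite branched coverings, so it is holomorphic. By [{\bf4}], it extends to $\C^{N+k}\times(\conv P+i\R^m)$.

The function $f(q)=h(q,\Psi(q))$ is holomorphic on $A(\conv P)$ and equals $\chi J$ on $A(P)$. Each connected component of $A(\conv P)$ is irreducible and meets $A(P)$. On such a component, either $f\equiv0$ or $f\equiv J$. So $f/J$ is the required extension.
\end{proof}

\begin{proposition}\label{ptube}
For every $x_0\in\R^c$ the set $A(\R\times\{x_0\})$ is connected.
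\end{proposition}
\begin{proof}
We first prove the following claim. \emph{Let $\Omega\subset\R^c$ be a point or a nonempty convex open set, let $\chi$ be a colouring of $A(\R\times\Omega)$, and let $x_1\in\overline\Omega$. Then $\chi$ extends to $A(\R\times\Omega_1)$ for some convex open $\Omega_1\supset\Omega\cup\{x_1\}$.}

Let $U\to D\times B$ be a box at a point of $A(\R\times\{x_1\})$. The set $B_\Omega=B\cap(\Omega+i\R^c)$ is convex and contains an open piece of a translate of $i\R^c$. It therefore lies in no proper analytic subset of $B$, and $U\cap X_a$ is connected for some $a\in B_\Omega$. The map $U\cap A(\R\times\Omega)\to D\times B_\Omega$ is open and proper, and its target is connected. So a colour that occurs in $U$ occurs over every point of $D\times B_\Omega$, and in particular on $U\cap X_a$. Hence $\chi$ is constant on $U\cap A(\R\times\Omega)$.

For a compact interval $I\subset\R$, take $\delta$ from (U) with $P=I\times\{x_1\}$. If $\re\Psi(q)$ is at distance less than $\delta/2$ from $P$, then $V(q,\delta)$ meets $A(\R\times\Omega)$. By the previous paragraph $\chi$ is constant on the intersection. Give $q$ this colour. The result is locally constant in $q$, because a compact path in $V(q,\delta)$ starting at $q$ lies in $V(q',\delta)$ for all $q'$ near $q$. It does not depend on $I$, because the sets $V(q,\delta)$ are nested as $\delta$ varies. It agrees with $\chi$ where $\chi$ is defined.

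We have extended $\chi$ to $A(P_1)$, where $P_1$ is a connected open set containing $\R\times(\Omega\cup\{x_1\})$. The convex open set $\conv P_1$ contains the line $\R\times\{x_1\}$, so it has the form $\R\times\Omega_1$. Lemma \ref{lBochner} now proves the claim.

By the claim, a colouring of $A(\R\times\{x_0\})$ extends to $A(\R\times\Omega)$ for some convex open $\Omega$. By Zorn's lemma there is a maximal such extension. By the claim again, its set $\Omega$ is closed, so $\Omega=\R^c$. Since $A$ is connected, the colouring is constant.
\end{proof}

\subsection{Every component is relatively dense}
Fix $x_0\in\R^c$ and put $E=x_0+i\R^c$.

\begin{lemma}\label{ltent}
There is $R_0>0$ with the following property. For every $a\in E$ and every connected component $W$ of $X_a\cap\{|\re s|>R_0\}$, there is $w\in L_\R$ such that $u-sw$ is bounded on $W$.
\end{lemma}
\begin{proof}
If $R_0$ is large, then on $W$ the vector $\re u$ stays at uniformly bounded distance from a single ray $\R_+v$ of $L_\R\cap\Trop M$. Put $w=v/\ell(v)$ and $u'=u-sw$. Then $\re u'$ is uniformly bounded, and $\Psi(u')=(0,a)$. We show that $u'(W)$ has diameter at most $1$ if $R_0$ is large enough.

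Suppose not. Then, for one fixed $v$, there are paths $\gamma_j\subset X_{a_j}$, $a_j\in E$, on which $\re s/\ell(v)>j$ and for which $u'(\gamma_j)$ has diameter $1$. Translate the sets $u'(\gamma_j)$ by elements of $\Lambda$ into a fixed compact set. A subsequence converges in the Hausdorff metric to a connected compact set $\Gamma\subset\ft$ of diameter $1$, on which $\Psi$ is constant.

If $f=\sum c_\lambda t^\lambda$ vanishes on $M$, then
$$\sum c_\lambda\,e^{s\langle v,\lambda\rangle/\ell(v)}\,e^{\langle u',\lambda\rangle}=0\quad\text{on }\gamma_j.$$
Divide by the factor $e^{s\langle v,\lambda\rangle/\ell(v)}$ with the largest $\langle v,\lambda\rangle$ and let $j\to\infty$. We get $\Gamma\subset\exp^{-1}\ini_vM$. By (R), the fibres of $\varphi$ on this set have dimension at most $1$. They are invariant under $\C v$, and $\ell(v)\neq0$. So the fibres of $\Psi$ on this set are discrete, a contradiction.
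\end{proof}

Limits of closed subsets of $A$ are taken in the sense of Kuratowski. Every sequence has a convergent subsequence, whose limit may be empty.

\begin{lemma}\label{llim}
Let $a_j\to a$, let $Y_j$ be an irreducible component of $X_{a_j}$, and let $Y_j\to Y$. Then $Y$ is a union of irreducible components of $X_a$. If $Y'_j\neq Y_j$ are other components and $Y_j'\to Y'$, then $Y$ and $Y'$ have no common component.
\end{lemma}
\begin{proof}
Near a regular point, $\varphi$ is a projection whose fibres are discs. So the regular points of $Y$ form an open and closed subset of the set of regular points of $X_a$, and none of them lies in $Y'$. If $q\in Y$ and $U\to D\times B$ is a box at $q$, then $s(Y_j\cap U)=D$ for large $j$. Hence $s(Y\cap U)=D$. The non-regular points of $X_a$ are isolated and $U$ is arbitrarily small, so $q$ is a limit of regular points of $Y$.
\end{proof}

Put $R=R_0+2$.

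\begin{proposition}\label{pdense}
There is $\rho>0$ with the following property. Let $a\in E$, let $Y$ be an irreducible component of $X_a$, and let $y\in\R^N$ satisfy $\varphi(y)=\im a$. Then $Y$ has a point with $|\re s|\leq R$ and $|\im u-y|\leq\rho$.
\end{proposition}
\begin{proof}
By (\ref{cocompact}), $|\im u-y|$ attains its minimum on the nonempty set $Y\cap\{|\re s|\leq R\}$. Suppose that for some $a_j,Y_j,y_j$ these minima $\rho_j$, attained at points $q_j$, tend to infinity. Translation by $\Lambda$ preserves $\re\Psi$. After such translations and passing to a subsequence, we may assume that $q_j\to q$, that $Y_j\to Y$, and that the unit vectors $(\im u(q_j)-y_j)/\rho_j$ tend to a vector $e\in L_\R$. Put $\zeta=\sum e_iu_i$. The balls of radius $\rho_j$ about $y_j$ tend to a half-space, so
\begin{equation}\label{half}
\im\zeta\geq\im\zeta(q)\quad\text{on }Y\cap\{|\re s|<R\}.
\end{equation}

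By Lemma \ref{llim}, $Y$ is a union of components of a fibre over $E$. Let $W$ be a connected component of $Y\cap\{|\re s|>R_0\}$. By Lemma \ref{ltent}, $u-sw$ is bounded on $W$ for some real $w$. Hence $s$ is a finite map of $W$ onto a half-plane, and $\zeta=\zeta(w)s+O(1)$ on $W$, with $\zeta(w)$ real. On the line $|\re s|=R_0+1$ the value of $\im s$ is arbitrary, so (\ref{half}) forces $\zeta(w)=0$. The maximum of $-\im\zeta$ over the fibres of $s|_W$ is thus a bounded subharmonic function on the half-plane. By the Phragm\'en--Lindel\"of principle, the inequality (\ref{half}) holds on all of $W$.

So $\im\zeta$ attains its minimum on $Y$ at $q$, and $\zeta$ is constant on a component of $Y$ through $q$. Since $\zeta(e)=1$, the form $\zeta$ is nonzero on $L$. This contradicts (F).
\end{proof}

\subsection{End of the proof}
For $a\in E$ let $\kappa(a)$ be the number of irreducible components of $X_a$. By Proposition \ref{pdense}, when $a$ ranges over a bounded part of $E$, all these components meet one compact set. So $\kappa(a)$ is finite, and the limits in Lemma \ref{llim} are nonempty when $a_j\in E$.

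Let $a,b\in E$. Since $\varphi(\Lambda)$ is dense in $i\R^c$, there are $\lambda_j\in\Lambda$ with $a+\varphi(\lambda_j)\to b$. The fibres over these points are translates of $X_a$. Lemma \ref{llim} gives $\kappa(b)\geq\kappa(a)$. Hence $\kappa$ is constant on $E$.

It follows that whenever $b_j\to b$ in $E$, the $\kappa$ components of $X_{b_j}$ converge along a subsequence to the $\kappa$ components of $X_b$, one to each. Choose a regular point on each component of $X_a$, and local sections $\sigma_1,\ldots,\sigma_\kappa$ of $\varphi$ through these points. By the convergence just described, for $b\in E$ near $a$ the components through $\sigma_1(b),\ldots,\sigma_\kappa(b)$ are distinct and depend continuously on $b$. Thus the pairs consisting of a point $b\in E$ and a component of $X_b$ form a $\kappa$-sheeted covering of $E$. As $E$ is simply connected, we can number the components $Y_1(b),\ldots,Y_\kappa(b)$ continuously over all of $E$.

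The sets $F_i=\bigcup_{b\in E}Y_i(b)$ are nonempty and closed, and they cover $A(\R\times\{x_0\})$. They are also disjoint. Indeed, suppose that $q\in Y_i(a)\cap Y_j(a)$ with $i\neq j$, and let $U$ be a box at $q$. For $b\in E$ near $a$, both $Y_i(b)$ and $Y_j(b)$ meet $U$. But we can choose such a $b$ with $U\cap X_b$ irreducible, which is a contradiction.

By Proposition \ref{ptube}, $\kappa=1$. Since $x_0$ was arbitrary, Theorem \ref{thm4} is proved.

\section{Proofs of Theorems \ref{thm1}--\ref{thm3} and Corollary \ref{corRitt}}\label{s6}

\begin{lemma}\label{lindex}
In the setting of Section \ref{s4}, the stabilizer $\Lambda'\subset\Lambda$ of a connected component $A'$ of $A$ has finite index.
\end{lemma}
\begin{proof}
Otherwise some nonzero $\lambda\in G$ vanishes on $\Lambda'$. Then $\langle u,\lambda\rangle$ descends to $V=A'/\Lambda'$ and is a logarithm of the unit $t^\lambda\circ\nu$. On a smooth compactification of the smooth locus of $V$, this unit has order zero along every boundary divisor. So it is constant. Then $\langle z,\lambda\rangle$ is constant on every component of every toric shift, contrary to (F).
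\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $V$ be the normalization of $M$, and take $A'$ and $\Lambda'$ as in Lemma \ref{lindex}. Write $\ft/\Lambda'=\T_H$ and $r=[\Lambda:\Lambda']=[H:G]$. The pull-back $A/\Lambda'$ of $V$ to $\T_H$ consists of $r$ copies of $V$. It is the normalization of the preimage of $M$, which proves (1).

Each $M_i$ is nondegenerate: $\ini_vM_i$ maps into $\ini_vM$, and the components of the shifts of $X_i$ have dimension at least $d$, so they are components of shifts of $X$. The space $A$ constructed from the normalization of $M_i$ and the torus $\T_H$ is a translate of $A'$, hence connected. By Theorem \ref{thm4}, every shift of $X_i$ is the image of an irreducible fibre under a finite map, so it is irreducible. By Lemma \ref{ldense}, it has dimension $d$ and is Zariski dense in the corresponding translate of $M_i$. In particular these $r$ sets are distinct. This proves (2) and the first part of (3).

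If $M$ is stably irreducible, then $r=1$ by (1). If $r=1$, then $A$ is irreducible and maps onto the preimage of $M$ in every finite cover of $\T$. So $M$ is stably irreducible. \qed

\subsection{Proof of Corollary \ref{corRitt}}
Let $K_k$ be the function field of the preimage of $M$ in $\T_{\frac1kG}$. By Theorem \ref{thm1}, the union $K$ of the fields $K_k$ embeds in the field of meromorphic functions on the smooth locus of $X$. Let $P$ be the monic minimal polynomial of $f$ over $K$. Replacing $G$ by some $\frac1kG$, we may assume that $P\in K_1[y]$.

Let $V$ be the normalization of $M$ in $K_1[y]/(P)$. Since $P$ is irreducible over every $K_k$, every space $A/k\Lambda$ is connected. By Lemma \ref{lindex}, $A$ is connected. By Theorem \ref{thm4}, the fibre $\varphi^{-1}(0)\subset A$ is irreducible. Outside a proper analytic subset of $X$, this fibre is the unbranched covering $P(z,y)=0$ of $X$, which is therefore connected. The function $f$ gives a section of the covering. So $\deg P=1$ and $f\in K$. \qed

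\subsection{Proof of Theorem \ref{thm2}}
Let $\mathcal S$ consist of the complex spans of the cones in [{\bf1}] and the Lie algebras of the subtori in [{\bf5}].

Let $v\in L_\R\setminus0$ lie in the relative interior of a cone with span $\fs$. Then $L+\fs=\ft$, so $\varphi(\fs)=\C^c$. The $m$-dimensional set $\exp^{-1}\ini_vM$ is invariant under $\fs$. It is therefore isomorphic to the product of $\C^c$ with any of its fibres under $\varphi$. This proves (R).

Let $Y$ be a component of $(u+L)\cap\exp^{-1}M$, so that $\dim Y\geq d\geq1$. Take $Z$ and $\fs$ from Lemma \ref{lAx}. In the notation of [{\bf5}], $\delta(Z)=\dim(L\cap\fs)-\dim Y$. Choose an optimal $Z'\supset Z$ with $\delta(Z')\leq\delta(Z)$, and let $\fs'\supset\fs$ be the Lie algebra of its subtorus. Then $\fs'\in\mathcal S$ and $L\cap\fs'\neq0$, so $\dim\fs'=c+\dim(L\cap\fs')$. Therefore
$$m\geq\dim Z'\geq\dim\fs'-\delta(Z)\geq m+\dim(L\cap\fs')-\dim(L\cap\fs).$$
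It follows that $Z'=M$, so that $\fs'=\ft$, and that $L\cap\fs=L\cap\fs'=L$. By Lemma \ref{lAx}, $Y$ is not flat. This proves (F). The last assertion follows from Theorem \ref{thm1}. \qed

\subsection{Proof of Theorem \ref{thm3}}
After a translation we may assume that $0\in Y$. Take $Z$ and $\fs$ from Lemma \ref{lAx}. The affine hull of $Y$ is $L'=L\cap\fs$. By the minimality of $\fs$, the space $L'$ is a winding of the torus $S=\exp\fs$, and $Z$ lies in no coset of a proper subtorus of $S$. If $\fs'\subset\fs$ is rational and $L'\cap\fs'\neq0$, then $L+\fs'=\ft$, and so $L'+\fs'=\fs$. Thus $L'$ is transverse in $\fs$ to all rational subspaces.

By Lemma \ref{lAx}, the algebraic dimension of $L'\cap\exp^{-1}Z$ is $\dim Y\geq1$. By Theorem \ref{thm2}, $Z$ is nondegenerate for $L'$. By Theorem \ref{thm1}, the component $Y$ of $L'\cap\exp^{-1}Z$ is cut out in $L'$ by ESs whose frequencies are restrictions of elements of some $\frac1kG$. Finally, $L'$ is defined by real linear equations $\lambda(z)=0$, and each of them is equivalent to $e^{\lambda(z)}=e^{\sqrt2\lambda(z)}=1$. \qed

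\section{Summary of the known results used}\label{s7}

For $f=\sum c_\lambda t^\lambda\in\C[\T]$ and $v\in\R^N$, let $\ini_vf$ be the sum of the terms of $f$ for which $\langle v,\lambda\rangle$ is largest. The variety $\ini_vM$ is defined by the polynomials $\ini_vf$ with $f|_M=0$, and $\Trop M=\{v\colon\ini_vM\neq\emptyset\}$.

\smallskip\noindent
[{\bf1}] $\Trop M$ is the support of a finite rational fan with the following property. For $v$ in the relative interior of a cone $\sigma$, the variety $\ini_vM$ has pure dimension $m$ and is invariant under the subtorus whose Lie algebra is spanned by $\sigma$. See \cite[Chapters 2 and 3]{MS}.

\smallskip\noindent
[{\bf2}] The amoeba $\{\re u\colon\exp u\in M\}$ lies at bounded distance from $\Trop M$. For a hypersurface this follows from the triangle inequality. The general case then follows from the existence of a finite tropical basis \cite[Section 2.6]{MS}.

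\smallskip\noindent
[{\bf3}] Let $Y\subset\ft$ be an irreducible analytic set, and let $S$ be the smallest subtorus that has a coset containing $\exp Y$. Then the Zariski closure of $\{(u,\exp u)\colon u\in Y\}$ in $\ft\times\T$ has dimension at least $\dim Y+\dim S$. This is Ax's theorem \cite[Theorem 3]{Ax}.

\smallskip\noindent
[{\bf4}] If $P\subset\R^k$ is open and connected, then every holomorphic function on $P+i\R^k$ extends holomorphically to $\conv P+i\R^k$. This is Bochner's theorem \cite[Theorem 2.5.10]{Ho}.

\smallskip\noindent
[{\bf5}] For an irreducible subvariety $Z\subset M$, let $S_Z$ be the smallest subtorus that has a coset containing $Z$, and put $\delta(Z)=\dim S_Z-\dim Z$. Call $Z$ \emph{optimal} if $\delta(Z')>\delta(Z)$ for every irreducible $Z'$ with $Z\subsetneq Z'\subset M$. Only finitely many subtori occur as $S_Z$ for optimal $Z$. See \cite[Corollaire 3.7]{Po}; cf.\ \cite{Zi,BMZ}.

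\end{document}
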